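\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\catk}{\mathcal{K}}
\newcommand{\catl}{\mathcal{L}}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{grade}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the finitary adjoint functor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

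\begin{document}

\begin{abstract}
Ad\'amek and Sousa proved that, for finitary functors from a graduated locally finitely presentable category to a locally finitely presentable one, preservation of countable limits implies the existence of a left adjoint. A short, direct proof is presented: a single countable product yields an element of the largest rank, and a smallest presentation of that element is universal. The same proof allows grades in any countable ordinal, and thus also covers sets with an action of the integers.
\end{abstract}

\maketitle

\section{Introduction}

Among finitary functors between locally finitely presentable categories, the right adjoints are those preserving all small limits \cite[Thm.~1.66]{AR}. Ad\'amek and Sousa \cite[Thm.~3.3]{AS} showed that countable limits are enough when the domain is \emph{graduated}. This means that its finitely presentable objects can be measured by natural numbers, in the way finite sets are measured by cardinality and finite-dimensional spaces by dimension. Further graduated categories are described in \cite{AS2}. Earlier, Tendas \cite[Thm.~2.9 and Rem.~2.10]{GT} had reached the same conclusion when the finitely presentable objects form countably many isomorphism classes and have finite hom-sets. That hypothesis excludes, for example, real vector spaces.

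The only earlier proof of the full theorem that we know of is the original one. It reduces all limits to countably codirected ones, and then factorizes a given cone in three stages: it constructs a least subobject carrying each component of the cone, passes to an initial subdiagram on which the grades of these subobjects agree, and organizes the subobjects into a diagram of isomorphisms. A second construction of this kind shows that the factorization is unique. Finally, the Adjoint Functor Theorem is applied.

We prove the theorem by exhibiting universal elements directly. Given a finitary set-valued functor, the \emph{rank} of an element is the least grade of an object from which it comes. The argument consists of two observations:
\begin{enumerate}
\item[(1)] the product of one element of each rank has the largest rank;
\item[(2)] a preimage of that element in an object of the least possible grade is universal.
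\end{enumerate}
Both halves of the universal property follow from one comparison of grades. No codirected limits, least subobjects or directed unions of subobjects occur, and no adjoint functor theorem is used.

Several ingredients come from earlier work. Playing the countably many grades against countable limits, and comparing grades along a (strong epi, mono)-factorization, are ideas of \cite{AS}. The passage to set-valued functors is standard and is also made in \cite{GT}. There, following Makkai and Par\'e, the size of a functor is bounded by tracing a family of its elements back to a single one. Obtaining a universal element from products and equalizers is the pattern of Freyd's initial object theorem \cite[Sec.~V.6]{ML}, and elements that come from no proper subobject are Grothendieck's minimal pairs \cite{G}. What we add is the choice, by maximal rank, of one element for which universality can be checked at once.

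\section{Graduated categories}

This section lists the standard facts that we use and recalls the definition from \cite{AS}. A functor is \emph{finitary} if it preserves directed colimits. Finite sets count as countable.

\begin{remark}\label{rem:facts}
Let $\catk$ and $\catl$ be locally finitely presentable. For (1)--(3) below see \cite[Ch.~1]{AR}, and for (4) see \cite[Sec.~III.2 and IV.1]{ML}.
\begin{enumerate}
\item[(1)] All small limits and colimits exist in $\catk$.
\item[(2)] Each morphism of $\catk$ is a strong epimorphism followed by a monomorphism.
\item[(3)] Each object of $\catk$ is the colimit of a directed diagram of finitely presentable objects, that is, of objects $A$ with $\catk(A,-)$ finitary.
\item[(4)] A functor $F\colon\catk\to\catl$ is a right adjoint iff $\catl(L,F-)$ is representable for every object $L$. A functor $H\colon\catk\to\Set$ is representable iff it has a \emph{universal element} $a\in HA$: for each $y\in HY$ there is a unique $f\colon A\to Y$ with $Hf(a)=y$.
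\end{enumerate}
\end{remark}

\begin{definition}[{\cite[Def.~2.2]{AS}}]\label{def:graduated}
A locally finitely presentable category is \emph{graduated} if there is a function $A\mapsto\gr A\in\N$ on its finitely presentable objects with the following property. Whenever $A$ is finitely presentable and a monomorphism $C\to A$ or a strong epimorphism $A\to C$ is given, then $C$ is finitely presentable and
$$\gr C\leq \gr A,$$
with equality only if the given morphism is invertible.
\end{definition}

\section{The finitary adjoint functor theorem}\label{sec:main}

Throughout this section $\catk$ is a graduated locally finitely presentable category.

\begin{definition}
Let $H\colon\catk\to\Set$ be finitary. An element $x\in HX$ \emph{comes from} an object $A$ if $x=Hf(a)$ for some $f\colon A\to X$ and $a\in HA$. The \emph{rank} of $x$ is the least grade of a finitely presentable object from which $x$ comes.
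\end{definition}

Every element has a rank, because $H$ preserves the colimits of Remark~\ref{rem:facts}(3). If $x$ comes from $A$, then so does each of its images. Thus
\begin{equation}\label{eq:rank}
\rk Hg(x)\leq \rk x\qquad\text{for all $g\colon X\to Y$.}
\end{equation}

\begin{lemma}\label{lem:split}
Every finitary functor $H\colon\catk\to\Set$ preserving countable products has an element $a\in HA$ with the following property: given $p\colon Z\to A$ and $z\in HZ$ with $Hp(z)=a$, there exists $s\colon A\to Z$ with
$$p\cdot s=\id\quad\text{and}\quad Hs(a)=z.$$
\end{lemma}

\begin{proof}
(1) For each number $k$ that occurs as a rank choose an element $x_k\in HX_k$ of rank $k$. Since $H$ preserves the countable product $X=\prod_k X_k$, some $x\in HX$ projects to every $x_k$. By \eqref{eq:rank},
$$n=\rk x$$
is the largest of all ranks. Choose a finitely presentable object $A$ of grade $n$ and an element $a\in HA$ of which $x$ is an image. Then $\rk a=n$, again by \eqref{eq:rank}.

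(2) Let $Hp(z)=a$. Since $\rk z\leq n$, we have $z=Hg(b)$ for some $g\colon B\to Z$ and $b\in HB$, where $B$ is finitely presentable of grade at most $n$. Factorize $p\cdot g$ into a strong epimorphism $e$ and a monomorphism $m$:
\[\begin{tikzcd}
B \arrow[r,"g"] \arrow[d,two heads,"e"'] & Z \arrow[d,"p"]\\
C \arrow[r,tail,"m"'] & A
\end{tikzcd}\]
The object $C$ is finitely presentable, and $a=Hm(He(b))$ comes from it. Hence
$$\gr C\;\geq\; n\;=\;\gr A\;\geq\;\gr B.$$
By Definition~\ref{def:graduated}, both $m$ and $e$ are invertible, and so is $p\cdot g$. Put $s=g\cdot(p\cdot g)^{-1}$. Then $p\cdot s=\id$, and from $H(p\cdot g)(b)=a$ we get $Hs(a)=Hg(b)=z$.
\end{proof}

\begin{theorem}[Ad\'amek and Sousa]\label{thm:main}
Let $\catk$ and $\catl$ be locally finitely presentable, and let $\catk$ be graduated. A finitary functor $F\colon\catk\to\catl$ has a left adjoint precisely when it preserves countable limits.
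\end{theorem}

\begin{proof}
Right adjoints preserve limits. Conversely, let $F$ preserve countable limits. We prove that $\catl(L,F-)$ is representable for every object $L$.

(1) Let $L$ be finitely presentable. Then $H=\catl(L,F-)$ is finitary and preserves countable limits. We verify that the element $a\in HA$ of Lemma~\ref{lem:split} is universal.

(1a) Existence. Given $y\in HY$, some $z\in H(A\times Y)$ fulfils $H\pi_A(z)=a$ and $H\pi_Y(z)=y$. The lemma, applied to $p=\pi_A$, yields $s\colon A\to A\times Y$ with $Hs(a)=z$. Thus $H(\pi_Y\cdot s)(a)=y$.

(1b) Uniqueness. Let $f,f'\colon A\to Y$ fulfil $Hf(a)=Hf'(a)$. Since $H$ preserves their equalizer $p\colon Z\to A$, the element $a$ lies in the image of $Hp$. By the lemma $p$ is a split epimorphism. Thus $f\cdot p=f'\cdot p$ implies $f=f'$.

(2) Let $L$ be arbitrary, and write $L=\colim_{i} L_i$ with all $L_i$ finitely presentable. By (1) we have natural isomorphisms $\catl(L_i,F-)\cong\catk(A_i,-)$. By the Yoneda Lemma, the objects $A_i$ form a diagram of the same shape for which these isomorphisms are also natural in $i$. Therefore
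\[
\catl(L,F-)\;\cong\;\lim_i\catl(L_i,F-)\;\cong\;\lim_i\catk(A_i,-)\;\cong\;\catk\bigl(\colim_i A_i,-\bigr).\qedhere
\]
\end{proof}

\begin{remark}
Preservation of an infinite limit was used only once, to obtain a largest rank. So the proof shows that a finitary functor $H\colon\catk\to\Set$ preserving \emph{finite} limits is representable whenever its ranks are bounded. The converse follows from \eqref{eq:rank}.

This explains the set functor of eventually constant sequences in \cite[Ex.~3.4]{AS}, which is finitary and preserves finite limits, but has no left adjoint. The rank of such a sequence is the number of its distinct terms, and these numbers are unbounded.
\end{remark}

\section{Ordinal grades}

The proof above applies, without change, to some categories that are not graduated.

\begin{proposition}\label{pro:ordinal}
Theorem~\ref{thm:main} remains true if, in Definition~\ref{def:graduated}, $\N$ is replaced by any fixed countable ordinal.
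\end{proposition}

\begin{proof}
Section~\ref{sec:main} uses just two properties of $\N$. It is well-ordered, so that ranks are defined. And it is countable, so that $H$ preserves the product $\prod_k X_k$ in Lemma~\ref{lem:split}.
\end{proof}

\begin{example}
The category $\Z$-$\Set$ of sets with an action of the group $\Z$ is not graduated \cite{AS2}: the chains of proper strong quotients
$$\Z\twoheadrightarrow\Z/2^k\Z\twoheadrightarrow\Z/2^{k-1}\Z\twoheadrightarrow\dots\twoheadrightarrow\Z/2\Z$$
are arbitrarily long. However, it has grades in the ordinal $\omega^2$.

Each orbit is presented by one generator and at most one equation. Hence the finitely presentable objects are those with finitely many orbits, and they are closed under subobjects and quotients. For such an object $A$ let $i(A)$ be the number of infinite orbits, and $c(A)$ the number of elements lying in finite orbits. Put
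$$\gr A=\omega\cdot i(A)+c(A).$$
A proper subobject omits an orbit, so its grade is smaller.

A proper strong quotient $e\colon A\to B$ is surjective but not injective. Every infinite orbit of $B$ is the image of an infinite orbit of $A$, thus $i(B)\leq i(A)$. Suppose equality holds. Then $e$ induces a bijection between the infinite orbits of $A$ and those of $B$, and it is injective on each of them, since infinite orbits are free. Consequently, $e$ maps the union of the finite orbits of $A$ onto that of $B$, and not injectively. This gives $c(B)<c(A)$. In either case $\gr B<\gr A$.

By Proposition~\ref{pro:ordinal}, every finitary functor from $\Z$-$\Set$ to a locally finitely presentable category that preserves countable limits is a right adjoint.
\end{example}

\begin{thebibliography}{9}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge Univ. Press, Cambridge 1994.

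\bibitem{AS} J. Ad\'amek and L. Sousa, A finitary adjoint functor theorem, arXiv:2311.14965.

\bibitem{AS2} J. Ad\'amek and L. Sousa, Graduated categories of presheaves, arXiv:2609.30444.

\bibitem{G} A. Grothendieck, Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique II. Le th\'eor\`eme d'existence en th\'eorie formelle des modules, \emph{S\'eminaire Bourbaki} 5 (1960), Exp.~195, 369--390.

\bibitem{ML} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, New York 1998.

\bibitem{GT} G. Tendas, On continuity of accessible functors, \emph{Appl. Categ. Structures} 30 (2022), 937--946.

\end{thebibliography}

\end{document}
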